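\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\ko}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Embedded Monodromy of Discriminant Complements.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The embedded monodromy of Dolgachev and Libgober regards a loop of smooth
divisors in $|\ko_X(k)|$ as a loop of differentiable submanifolds of $X$. It is
injective when $X$ is a curve and $k$ is large. We prove that its kernel
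contains a nonabelian free group for every projective manifold of dimension at
least three and every $k\geq4$. The same holds, for every $k\geq2$, on any
surface that can degenerate to a nodal one. The loops are contracted in local
models, and are shown to be essential by Floer homology in the complement of the
divisor. We also give an application to the Maroni strata of the trigonal locus.
\end{abstract}

\section{Introduction}

A classical way to understand the fundamental group of a family of varieties is
to let it act on a fibre. The more structure one remembers on the fibre, the more
of the group one expects to see. For the smooth members of a linear system,
Dolgachev and Libgober \cite[Sect.~5]{DL} proposed to remember the position of
the divisor in the ambient manifold. Let $X\subset\PP^N$ be a connected complex
projective manifold, and let $U_k(X)\subset|\ko_X(k)|$ be the complement of the
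discriminant. Let $\Sub(X)$ be the space of closed differentiable submanifolds of
$X$ of real codimension two, with the $C^\infty$ topology. The inclusion induces
the \emph{embedded monodromy}
\[
\mu_k:\quad \pi_1(U_k(X))\ \longrightarrow\ \pi_1(\Sub(X)).
\]
All monodromy maps built from the differentiable pair factor through $\mu_k$.
This includes the map to the mapping class group of the divisor, and the
representations of Carlson and Toledo \cite{CT} on cyclic branched covers.

\medskip

If $X$ is a curve, the target is a surface braid group and $\mu_k$ is injective
for large $k$ \cite{DL,Sh}. On surfaces, most work concerns the image in the
mapping class group. Bolognesi and L\"onne \cite{BL} showed that the monodromy
of the trigonal locus is surjective, leaving its kernel aside. Banerjee and
Salter \cite{BS} found the image for sufficiently ample systems on simply
connected surfaces. The embedded monodromy itself was taken up by Salter
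\cite{Sa}, who treated hyperelliptic curves of genus $g\geq2$ on Hirzebruch
surfaces. He showed that it is injective on $\PP^1\times\PP^1$ and not injective
on $\mathbb F_g$. He points out that for sufficiently ample systems it is unknown
how much it detects.

The goal of this paper is to show that the theorem for curves does not extend to
higher dimension, and that raising the degree does not help.

\begin{main}\label{A}
If $\dim X\geq3$ and $k\geq4$, the kernel of $\mu_k$ contains a nonabelian free
group.
\end{main}

This applies for instance to the hypersurfaces of any degree $k\geq4$ in $\PP^n$,
$n\geq3$. For surfaces we need a hypothesis. We say that $X$ \emph{can acquire a
node} if it is a fibre of a flat family of surfaces in $\PP^N$ over a connected
smooth curve, and some fibre of this family has isolated singularities, one of
which is an ordinary double point.

\begin{main}\label{B}
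If $X$ is a surface that can acquire a node and $k\geq2$, the kernel of $\mu_k$
contains a nonabelian free group.
\end{main}

The hypothesis holds for every smooth complete intersection other than a plane,
and for every smooth section of a smooth threefold by a hypersurface of degree at
least two. It also holds for the blow-up of any surface at two points, embedded by
$|mH-E_1-E_2|$ with $m$ large, since the blow-up of a nonreduced scheme of length
two has a node. So it holds in every birational class. The bound $k\geq2$ is
sharp, because $\pi_1(U_1(X))=\ZZ/2$ for a quadric.

In both theorems we prove more. For any K\"ahler form in the hyperplane class, the
free group injects into the fundamental group of the space of \emph{symplectic}
submanifolds. The part of $\pi_1(U_k(X))$ that differential topology misses here
is therefore seen by symplectic topology.

\medskip

The same loops bear on the Maroni strata $\cT_g^M$ of the trigonal locus $\cT_g$.
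The second main theorem of \cite{BL} states that
$\pi_1^{orb}(\cT_g^M)\to\pi_1^{orb}(\cT_g)$ has cyclic kernel if $M<g/3-1$. One
step of its proof \cite[Sect.~3.3]{BL} assumes $g\neq4$. This assumption cannot be
removed.

\begin{main}\label{C}
The kernel of $\pi_1^{orb}(\cT_4^0)\to\pi_1^{orb}(\cT_4)$ contains a nonabelian
free group.
\end{main}

\medskip

The contraction behind Theorem \ref{B} is a form of the fact, due to Kronheimer
and Seidel, that the square of a four-dimensional Dehn twist is differentiably
trivial (see \cite{Se}). The one behind Theorem \ref{A} combines the Whitney trick
with Bigelow's arcs \cite{Bi}. The local Floer homology groups were computed by
Khovanov and Seidel \cite{KS}. Section \ref{global} shows that these local
invariants survive in the global group $\pi_1(U_k(X))$.

We do not settle the case of surfaces that cannot acquire a node. In particular,
the injectivity of $\mu_k$ for plane curves remains open.

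\subsection{Floer homology}

Put $d^c=i(\bar\partial-\partial)$, and abbreviate strictly plurisubharmonic to
\emph{spsh}. Let $\psi$ be spsh, and let $P=\{\psi\leq c\}$ be compact with $c$ a
regular value. Then $(P,d^c\psi)$ is a Liouville domain. A closed Lagrangian
submanifold $K$ of its interior is \emph{exact} if $d^c\psi|_K$ is exact. We write
$HF_P(K,K')$ for the Floer homology of two of these, with coefficients in $\ZZ/2$.
We use the following standard facts.
\begin{itemize}
\item It is invariant under isotopies through exact Lagrangians.
\item It satisfies $HF_P(K,K)\cong H^*(K;\ZZ/2)$ and the K\"unneth formula.
\item It does not change if $P$ is replaced by a Liouville subdomain containing
$K$ and $K'$ \cite[Lemma 7.2]{AS}.
\end{itemize}
If $\psi$ exhausts a manifold $N$, we write $HF_N$ for the value on large sublevel
sets.

\subsection{Local models}\label{models}

A \emph{local model} is a smooth affine variety $E$ with a polynomial family of
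hypersurfaces $Z_b=\{F_b=0\}$, $b\in\CC^m$, having isolated singularities. Put
$N_b=E\setminus Z_b$. We fix a compact connected submanifold with boundary
$\Gamma\subset\CC^m$ over which $Z_b$ is smooth, and a base point
$b^\circ\in\Gamma$.

Let $\cG$ be the set of pairs $(b,Z)$, where $b\in\CC^m$ and $Z\subset E$ is a
closed differentiable submanifold that agrees with $Z_b$ outside a compact set.
Loops and homotopies in $\cG$ are smooth families for which this compact set can
be chosen constant. The rule $b\mapsto(b,Z_b)$ gives a map
$\pi_1(\Gamma)\to\pi_1(\cG)$.

Let $\cB\supset\Gamma$ be a closed ball. Let $Q\subset E$ be a compact set whose
interior contains the singular points of all $Z_b$ with $b\in\cB$.

\begin{defi}\label{real}
A \emph{realisation of size $(\cB,Q)$} in $|\ko_X(k)|$ consists of the following
data.
\begin{itemize}
\item Forms $f_b,g,h$ on $\PP^N$ with $\deg g\geq1$ and
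$\deg f_b+\deg g=\deg h=k$.
\item Holomorphic open embeddings $\kappa_b:E'\to X\setminus\{g=0\}$ of a
neighbourhood $E'$ of $Q$.
\end{itemize}
We require that $f_b$ and $\kappa_b$ depend smoothly on $b\in\cB$, and that:
\begin{enumerate}
\item[(i)] the divisor of $f_b$ pulls back to $Z_b$ under $\kappa_b$;
\item[(ii)] on $X$, the divisor of $f_b$ is smooth outside $\kappa_b(Q)$, the
divisor of $g$ is smooth and transverse to it, and $h$ vanishes transversally on
their intersection;
\item[(iii)] there is an spsh function $\rho$ on $X\setminus\{g=0\}$ with
$\kappa_b(Q)\subset\{\rho<0\}\subset\kappa_b(E')$.
\end{enumerate}
\end{defi}

Put $s_b^\eps=f_bg+\eps h$. For all small $\eps>0$ and all $b\in\cB$, this section
is transverse to zero outside $\kappa_b(Q)$. Indeed, near a point of
$\{f_b=g=0\}$ its equation in suitable coordinates is $z_1z_2+\eps=0$ or
$z_1z_2+\eps z_3=0$. Elsewhere $f_bg$ is already transverse to zero, and we
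conclude by compactness. If $b\in\Gamma$, then $s_b^\eps$ is transverse to zero
everywhere. We obtain a homomorphism
\[
j:\quad\pi_1(\Gamma)\ \longrightarrow\ \pi_1(U_k(X)),
\]
which is independent of the small number $\eps$ up to a change of base point.

\section{The monodromy map of a realisation}\label{global}

In this section we give two criteria on the local model. The first ensures that
$j(w)$ is in the kernel of $\mu_k$. The second ensures that $j(w)\neq1$.

\begin{prop}\label{trivial}
Suppose $w\in\pi_1(\Gamma)$ is trivial in $\pi_1(\cG)$. Then $\mu_k(j(w))=1$ for
every realisation of sufficiently large size.
\end{prop}

\begin{proof}
Let $(b(\zeta),Z_\zeta)$, $|\zeta|\leq1$, be a null-homotopy. Take $\cB$ to contain
all $b(\zeta)$. Choose a compact set $Q'$ outside which $Z_\zeta=Z_{b(\zeta)}$ and
all $Z_b$, $b\in\cB$, are smooth. Take $Q$ to contain $Q'$ in its interior.

Let $\chi$ be a function that is $0$ near $Q'$ and $1$ outside $Q$, carried to $X$
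by $\kappa_b$. For small $\eps$, the zero set of $f_bg+\eps\chi h$ is smooth outside
$\kappa_b(Q')$, and it coincides with $\kappa_b(Z_b)$ near $\kappa_b(Q')$. For
$b=b(\zeta)$, replace its part in $\kappa_b(Q')$ by $\kappa_b(Z_\zeta\cap Q')$. This
gives a disc in $\Sub(X)$. On the boundary circle $Z_b$ is smooth. So, for small
$\eps$, deforming $\chi$ linearly to $1$ is a homotopy in $\Sub(X)$ from this
boundary to the loop $j(w)$.
\end{proof}

For the second criterion we allow very general null-homotopies.

\begin{defi}
A loop $D_\theta$, $\theta\in[0,1]$, in $U_k(X)$ is \emph{fillable} if there is a
smooth family $(X_\zeta,L_\zeta,\nabla_\zeta,D_\zeta)$ over the closed disc such
that:
\begin{itemize}
\item $X_\zeta$ is a closed manifold and $L_\zeta$ is a Hermitian line bundle on it;
\item $\nabla_\zeta$ is a unitary connection whose curvature is $-i$ times a
symplectic form $\omega_\zeta$;
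\item $D_\zeta$ is a closed symplectic submanifold of codimension two;
\item over the boundary, the family is identified with
$(X,\ko_X(k),\nabla,D_\theta)$, where $\nabla$ is the Chern connection of a
positively curved metric.
\end{itemize}
\end{defi}

Positively curved metrics form a convex set. By attaching a collar, we see that
the notion is independent of the metric, which may even vary with $\theta$. It
depends only on the free homotopy class of the loop. Powers of fillable loops are
fillable, as one sees by pulling back along $\zeta\mapsto\zeta^l$. A loop that
contracts in $U_k(X)$ is fillable. So is a loop that contracts through submanifolds
that are symplectic for a K\"ahler form in the hyperplane class.

\begin{lemma}\label{transport}
Let $s_\theta$ be a loop of sections whose divisors $D_\theta$ form a fillable loop
in $U_k(X)$. Let $\|\cdot\|_\theta$ be a loop of positively curved metrics, and put
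$\lambda_\theta=-d^c\log\|s_\theta\|_\theta$. Let
$K_\theta\subset X\setminus D_\theta$, $\theta\in[0,1]$, be a smooth path of closed
Lagrangians, with $K_\theta$ exact for $\lambda_\theta$. Then $K_0$ and $K_1$ are
isotopic through exact Lagrangians in $(X\setminus D_0,\lambda_0)$.
\end{lemma}

\begin{proof}
We use Moser's method, as for isotopies of symplectic submanifolds in \cite{Au}.
Trivialise the filling differentiably, so that the manifold, the submanifold $D$
and the Hermitian bundle are constant. The radial derivative of the connection is
$-i\alpha$ for a real one-form $\alpha$, and that of $\omega$ is $d\alpha$.

The symplectic orthogonal $TD^\omega$ is a complement of $TD$. So we can choose a
function $H$, smooth in the parameters, such that $\alpha+dH$ vanishes on
$TD^\omega$. The vector field $Y$ defined by $\iota_Y\omega=-\alpha-dH$ is tangent
to $D$. Its flow along a radius preserves the symplectic forms. It also preserves
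the holonomy of every closed curve, since the logarithmic derivative of the
holonomy is $i\oint(\alpha+\iota_Y\omega)=0$.

We obtain a loop of symplectomorphisms $\Phi_\theta$, from the central fibre to
$(X,\omega_\theta)$, that preserve holonomy and carry $D$ to $D_\theta$. In
$X\setminus D_\theta$ the holonomy of a closed curve is
$\exp(i\oint\lambda_\theta)$. Hence $\Phi_0\Phi_\theta^{-1}(K_\theta)$ is a
Lagrangian isotopy from $K_0$ to $K_1$ in $X\setminus D_0$, along which the periods
of $\lambda_0$ lie in $2\pi\ZZ$. These periods are continuous in $\theta$ and vanish
for $\theta=0$, so they vanish throughout.
\end{proof}

\begin{defi}
A \emph{system of potentials} on a local model is a smooth family of spsh functions
$\psi_b$, $b\in\Gamma$, on open subsets of $N_b$, together with a regular value $c$
of $\psi_{b^\circ}$. We require that the sets $P_b=\{\psi_b\leq c\}$ form a compact
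family, and that there is a smooth family of spsh functions $\rho_b$ on $E$ with
\[
P_b\ \subset\ \{\rho_b<0\}\cap N_b\ \subset\ \text{domain of }\psi_b .
\]
We write $P=P_{b^\circ}$.
\end{defi}

\begin{prop}\label{essential}
Take a system of potentials, and a realisation such that $Q$ contains all $P_b$.
Let $b(\theta)$ be a loop in $\Gamma$, based at $b^\circ$, whose image under $j$ is
fillable. Let $K_\theta$ be a smooth path of closed exact Lagrangians in the
interiors of the $P_{b(\theta)}$. Then for every closed exact Lagrangian $K'$ in the
interior of $P$ we have
\[
HF_P(K_0,K')\ \cong\ HF_P(K_1,K').
\]
\end{prop}

\begin{proof}
Identify $P_b$ with its image under $\kappa_b$. By Lemma \ref{metric} in the
Appendix, there are a number $\eta>0$ and a smooth family of positively curved
metrics on $\ko_X(k)$ such that $-\log\|f_bg\|_b=\eta\psi_b$ near $P_b$. Now take
$\eps$ small. Near $P_b$ we have
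\[
\lambda_b:=-d^c\log\|s_b^\eps\|_b\ =\ \eta\,d^c\psi_b-d\arg\Big(1+\frac{\eps h}{f_bg}\Big),
\]
and the argument is single valued. So $K_\theta$ is exact for $\lambda_{b(\theta)}$.
Moreover $P$ is a Liouville subdomain of $X\setminus\{s^\eps_{b^\circ}=0\}$, which is
exhausted by the spsh function $-\log\|s^\eps_{b^\circ}\|_{b^\circ}$. By Lemma
\ref{transport}, $K_0$ and $K_1$ are isotopic through exact Lagrangians in this larger
manifold. Both Floer homology groups may be computed there, so they are isomorphic.
\end{proof}

\section{Nodal surfaces and their discriminants}

The aim of this section is to prove Theorems \ref{B} and \ref{C}. The local model is
the affine quadric with its pencil of conics,
\[
E=\{uv=1-q^2\}\subset\CC^3,\qquad Z_a=\{q=a\},\qquad
\Gamma=\{|a|\leq2,\ |a\pm1|\geq\tfrac12\}.
\]
The group $\pi_1(\Gamma)$ is free on two meridians $m_+$ and $m_-$.

\subsection{A differentiable contraction}

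\begin{prop}\label{tilt}
The images of $m_+$ and $m_-$ commute in $\pi_1(\cG)$.
\end{prop}

\begin{proof}
Put $\nu=|u|^2-|v|^2+\operatorname{Re}q$. The map $(q,\nu):E\to\CC\times\RR$ is
proper. It is a submersion away from the two points with $u=v=0$, whose images are
$(1,1)$ and $(-1,-1)$.

Consider the smooth functions $\gamma:\RR\to\CC$ that take a single value $a$ outside
$[-2,2]$ and satisfy $\gamma(1)\neq1$ and $\gamma(-1)\neq-1$. The graph of such a
function misses both critical values. Hence $\{q=\gamma(\nu)\}$ is a submanifold of
$E$, and it agrees with $Z_a$ outside a compact set. Constant functions give the
conics $Z_a$ themselves. So $\Gamma\to\cG$ factors through this space of functions.

The map $\gamma\mapsto(\gamma(1)-1,\gamma(-1)+1)$ to $\CC^*\times\CC^*$ has convex
fibres and an affine section. It is therefore a homotopy equivalence, and the space of
functions has abelian fundamental group.
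\end{proof}

\subsection{An input from Khovanov and Seidel}

Let $p$ be a polynomial with simple roots. By an \emph{arc} we mean a smoothly
embedded path in $\CC$ that joins two roots and avoids the others. The geometric
intersection number $I(\alpha,\beta)$ is the least number of intersection points
under isotopy, where a common endpoint counts $\frac12$. For $d\geq2$ let
\[
Y_p=\{p(x)+y_1^2+\dots+y_d^2=0\}\subset\CC^{d+1},
\]
with the squared norm $|z|^2$ as potential. An arc $\alpha$ defines the Lagrangian
sphere
\[
V_\alpha=\{(x,\sqrt{-p(x)}\,\xi):\ x\in\alpha,\ \xi\in S^{d-1}\subset\RR^d\}.
\]
It is simply connected, hence exact.

\begin{thm}[{\cite[Thm.~1.3]{KS}}]\label{ks}
We have $\dim HF_{Y_p}(V_\alpha,V_\beta)=2I(\alpha,\beta)$.
\end{thm}

We apply this with $d=2$, $x=q$ and $p=(q^2-1)(q-a)$. The equations $y_1+iy_2=u$ and
$y_1-iy_2=(q-a)v$ identify $N_a$ with $Y_p\setminus\{q=a\}$. The function
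\[
\psi_a=|q|^2+|y_1|^2+|y_2|^2-\log|q-a|
\]
is an spsh exhaustion of $N_a$. It induces the same symplectic form as $|z|^2$,
because its last term is pluriharmonic. Every arc $\alpha$ from $-1$ to $1$ thus gives
an exact Lagrangian sphere $V_\alpha\subset N_a$.

\begin{lemma}\label{lower}
For two such arcs, $\dim HF_{N_a}(V_\alpha,V_\beta)\geq2I(\alpha,\beta)$.
\end{lemma}

\begin{proof}
Compute Floer homology in $Y_p$, with perturbations supported in a compact subset of
$N_a$. The argument of $q-a$ has a continuous branch on each of the two spheres. At an
intersection point, the two branches differ by $2\pi$ times an integer. Up to a fixed
sign, the intersection number of a Floer strip with $\{q=a\}$ is the difference of
these integers at its two ends. This number is nonnegative, and it is zero exactly
when the strip lies in $N_a$.

So the Floer complex in $Y_p$ is filtered, and the associated graded complex is the
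Floer complex in $N_a$. The claim follows from Theorem \ref{ks}.
\end{proof}

We only use arcs in $\{|q|<3\}$ that stay at distance at least $\frac14$ from $a$.
Every isotopy class contains such an arc, and it can be dragged along any path in
$\Gamma$ subject to the same conditions. The functions $\psi_a$ are bounded on the
corresponding spheres by a single constant. Fix a regular value $c$ above this
constant. Let $\rho_a$ be the squared norm on $E$ minus a large number. This is a
system of potentials.

\begin{prop}\label{free}
In a realisation of sufficiently large size, $j(w)$ is not fillable for any $w\neq1$.
\end{prop}

\begin{proof}
We recall the action of the braid group on arcs in the plane with three marked
points. Isotopy classes of arcs correspond to primitive vectors of $\ZZ^2$ up to sign,
and $2I(\alpha,\beta)=|\det(\alpha,\beta)|$ for distinct classes. The arcs from $-1$
to $1$ form one residue class modulo $2$. Dragging the third point identifies
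$\pi_1(\Gamma)$ with the level two subgroup of $PSL_2(\ZZ)$.

An element $w\neq1$ of this subgroup is parabolic or hyperbolic, so it fixes at most
one arc. For an arc $\alpha$ from $-1$ to $1$ that is not fixed,
$I(w^l\alpha,\alpha)\to\infty$ as $l\to\infty$.

Suppose $j(w)$ is fillable. Then so is $j(w^l)$. Lemma \ref{lower} and Proposition
\ref{essential} give
\[
2I(w^l\alpha,\alpha)\ \leq\ \dim HF_P(V_{w^l\alpha},V_\alpha)\ =\ \dim HF_P(V_\alpha,V_\alpha)\ =\ 2
\]
for all $l$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

Let $(X_t)_{t\in T}$ be the given family, and let $o$ be a node of $X_0$.

\medskip
\emph{The fibres near $X_0$.} Choose a linear form $l_0$ with $l_0(o)\neq0$, and a
general linear form $l_1$ with $l_1(o)=0$. By Bertini's theorem, the curve
$X_0\cap\{l_1=0\}$ is smooth away from $o$ and misses the other singular points of
$X_0$. Choose general forms $g$ and $h$ of degrees $k-1$ and $k$.

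Near $o$ the family is a hypersurface in $\CC^3\times T$, and we can take $z=l_1/l_0$
as the first coordinate. The quadratic part of the equation of $X_0$ is nondegenerate,
and stays so on $\{z=0\}$. Apply the Morse lemma with parameters, first in the other
two coordinates and then in $z$. The equation becomes
\[
uv=\tau(t)-q^2,
\]
where $q$ depends only on $z$ and $t$. Here $\tau(0)=0$, and $\tau(t)\neq0$ for small
$t\neq0$.

After dividing $u,v,q$ by $\sqrt{\tau(t)}$, this chart identifies an open subset of
$X_t$ with an open subset $E'$ of $E$. Any given compact subset of $E$ lies in $E'$
when $t$ is small. The conic $Z_a$ is cut out by $f_a=l_1-z(a)l_0$, where $z(a)\to0$ as
$t\to0$, uniformly for bounded $a$.

Conditions (i) and (ii) of Definition \ref{real} hold for small $t$. For (iii), embed
the affine variety $\PP^N\setminus\{g=0\}$ in an affine space, and let $\rho$ be the
squared distance from $o$ minus a small constant. This is where we use $k\geq2$.

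So the model has realisations of any size on $X_t$, for small $t\neq0$. Fix one that
is large enough for Proposition \ref{free}, and for Proposition \ref{trivial} applied
to $[m_+,m_-]$. Then $j$ is injective. By Proposition \ref{tilt}, $\mu_k\circ j$ kills
the normal closure of $[m_+,m_-]$. This is the commutator subgroup, which is free of
infinite rank.

\medskip
\emph{The given fibre.} The forms $s_a^\eps$ lie in a pencil of forms of degree $k$.
Since $\Gamma$ is compact, we may perturb this to a Lefschetz pencil on $X_t$ without
changing $j$.

Consider all pairs consisting of a smooth fibre of the family and a pencil of forms of
degree $k$ that is Lefschetz on it. They form a Zariski open subset of the product of
$T$ with a Grassmannian, so they form a connected space. Every smooth fibre occurs.
Over this space, the pencils minus their singular members form a locally trivial
family.

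We can therefore transport $\Gamma$ to a Lefschetz pencil on $X$, and obtain
$j':\pi_1(\Gamma)\to\pi_1(U_k(X))$. By Ehresmann's theorem, $\mu_k\circ j'$ and
$\mu_k\circ j$ have the same kernel. The loops $j(w)$ and $j'(w)$ are joined by an
annulus of smooth divisors in smooth subvarieties of $\PP^N$, which we equip with the
Fubini--Study connection. So if $j'(w)$ is fillable, then so is $j(w)$, and $w=1$. This
proves Theorem \ref{B}, including its symplectic refinement. \qed

\subsection{Proof of Theorem \ref{C}}

Consider the quadrics $X_\tau=\{UV=\tau^2W^2-Z^2\}\subset\PP^3$. Let $g$ be a general
quadratic form, put $h=U^3+V^3$, and let
\[
C_{z,\tau}=X_\tau\cap\{(Z-zW)g+\eps h=0\}.
\]
Take $z,\tau,\eps$ small, with $\eps>0$. As in Section \ref{models}, this curve is
smooth outside a fixed small neighbourhood of the vertex $o$ of $X_0$.

Near $o$ put $W=1$. The cubic equation gives $Z=z+\eps\,O(|(U,V)|^3)$, so the curve has
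the equation
\[
UV+z^2-\tau^2+\eps\,O(|(U,V)|^3)=0 .
\]
Hence it is smooth, and misses the singular point of $X_0$, exactly when
$z\neq\pm\tau$. The ruling $[U:\tau W+Z]=[\tau W-Z:V]$ makes these curves a family of
smooth trigonal curves of genus $4$. Its base
\[
\{0<|z-\tau|<r,\ 0<|z+\tau|<r\}
\]
has abelian fundamental group.

Fix a small $\tau\neq0$. The curves $C_{\tau a,\tau}$, $a\in\Gamma$, come from a
realisation of large size on the smooth quadric $X_\tau$. By Proposition \ref{free},
the map $j:\pi_1(\Gamma)\to\pi_1(U_3(X_\tau))$ is injective.

The stratum $\cT_4^0$ is the quotient stack of $U_3(X_\tau)$ by $PGL_2\times PGL_2$,
and this group has finite fundamental group. So the torsion-free group $\pi_1(\Gamma)$
injects into $\pi_1^{orb}(\cT_4^0)$. Its map to $\pi_1^{orb}(\cT_4)$ factors through
the abelian group above, and so kills the commutator subgroup. \qed

\section{Braids and the Whitney trick}

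We now prove Theorem \ref{A}. For $n\geq3$ we use the local model
\[
E=\CC^n,\qquad F_b=p_b(x)+y_1^2+\dots+y_{n-1}^2,\qquad
p_b=x^6+b_4x^4+\dots+b_1x+b_0 .
\]
Let $\Gamma$ be a compact deformation retract of the set of $b$ for which $p_b$ has
simple roots. Then $\pi_1(\Gamma)$ is the braid group $B_6$. We write $\sigma_\alpha$
for the half twist along an arc $\alpha$.

\subsection{Thimbles}

Let $F$ be a polynomial on $\CC^d$ with smooth zero set. A \emph{thimble} for $F$ is a
smooth embedding $T$ of the closed unit ball of $\RR^d$ into $\CC^d$ such that
\[
F(T(\xi))=(1-|\xi|^2)\,e^{2\phi(\xi)}
\]
for some smooth complex function $\phi$. We also write $T$ for its image. A thimble
meets $\{F=0\}$ exactly along its boundary, and its inward normal direction is not
tangent to $\{F=0\}$. The \emph{suspension}
\[
(\xi,\xi')\ \longmapsto\ (T(\xi),\ ie^{\phi(\xi)}\xi')
\]
is a thimble for the sum of $F$ and the squares of the new variables. Suspension
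preserves isotopies of thimbles, and it preserves disjointness.

An arc $\alpha$ is a thimble for $p_b$. Let $T_\alpha$ be its suspension, a thimble for
$F_b$ with boundary $V_\alpha$.

We say that a class in $\pi_1(\cG,(b,Z_b))$ is \emph{supported at} $T$ if, for every
neighbourhood of $T$, it is represented by a loop along which $b$ is constant and the
submanifold is constant outside a compact subset of this neighbourhood. Classes
supported at disjoint thimbles commute.

\begin{lemma}\label{move}
Let $b(\tau)$, $\tau\in[0,1]$, be a path with all $Z_{b(\tau)}$ smooth, and let
$T_\tau$ be a smooth family of thimbles for $F_{b(\tau)}$. Transport along the path
takes classes supported at $T_0$ to classes supported at $T_1$.
\end{lemma}

\begin{proof}
Near each point, the pair $(Z_{b(\tau)},T_\tau)$ is linear in suitable coordinates
depending smoothly on $\tau$. Patching vector fields gives a compactly supported
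isotopy $\Phi_\tau$ of $\CC^n$ with $\Phi_\tau(T_0)=T_\tau$. On some neighbourhood $O$
of $T_0$ it also carries $Z_{b(0)}$ to $Z_{b(\tau)}$.

Represent the class by a loop $Z^\theta$ supported in $O$. Replace
$Z_{b(\tau)}\cap\Phi_\tau(O)$ by $\Phi_\tau(Z^\theta\cap O)$. This is a homotopy of
loops whose base point runs along the path. As $O$ can be taken arbitrarily small, the
claim follows.
\end{proof}

\begin{lemma}\label{support}
The image of $\sigma_\alpha$ in $\pi_1(\cG)$ is supported at $T_\alpha$.
\end{lemma}

\begin{proof}
By Lemma \ref{move} we may contract $\alpha$. So we may assume that
$p_b=r(x)((x-x_0)^2-\delta)$, that $\alpha$ is the segment between
$x_0\pm\sqrt\delta$, and that $\delta>0$ is as small as we like. Here $r$ has simple
roots and $r(x_0)\neq0$.

Near $(x_0,0)$ use the coordinates $\xi_1=(x-x_0)/\sqrt\delta$ and
$\xi_{i+1}=y_i/\sqrt{\delta r(x)}$. They cover an arbitrarily large ball. In these
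coordinates $T_\alpha$ is the real unit ball, and the half twist is the loop
$\sum\xi_i^2=e^{2\pi i\theta}$.

Choose a compactly supported function $\chi$ with $\chi=1$ for $|\xi|\leq10$, and with
$|d\chi|\leq1$. For $\tau\in[0,1]$ consider the equations
\[
\textstyle\sum\xi_i^2=1+\big(\chi+\tau(1-\chi)\big)\big(e^{2\pi i\theta}-1\big).
\]
For $|\xi|\leq10$ they define smooth quadrics. For $|\xi|\geq10$ the derivative of the
left side dominates, so the zero set is again smooth. Outside the support of $\chi$
they are equations $F_b=0$, with $\delta$ replaced by
$\delta(1+\tau(e^{2\pi i\theta}-1))$. So they give a homotopy in $\cG$ from the half
twist to a loop supported in the support of $\chi$.

It remains to shrink this support. Write $\xi=\xi'+i\xi''$ and
$e=\xi'/\sqrt{1+|\xi''|^2}$. In the coordinates $(e,\xi'')$, the quadric
$\sum\xi_i^2=1$ is $\{|e|=1,\ e\cdot\xi''=0\}$. Take a flow that contracts $\xi''$
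linearly, fixes $e$ for $|e|\leq1$, and moves $e$ radially inwards for $|e|>1$. It
preserves the quadric. The forward orbit of the support of $\chi$ is bounded, so it
lies in our chart if $\delta$ is small. It converges uniformly to $T_\alpha$. Applying
this flow to the loop completes the proof.
\end{proof}

\subsection{An input from Bigelow}

Put $p=p_{b^\circ}$. Let $\alpha,\beta$ be oriented transverse arcs with four distinct
endpoints. Choose branches of $\arg p$ on their interiors. At a crossing $x$, let
$2\pi e(x)$ be the difference of the two branches, and let $\operatorname{sgn}(x)$ be
the sign of the crossing. The \emph{Burau pairing} of the two arcs is
\[
\textstyle\sum_x\operatorname{sgn}(x)\,t^{e(x)}\ \in\ \ZZ[t^{\pm1}],
\]
which is well defined up to a unit.

\begin{thm}[{\cite[Sect.~3]{Bi}}]\label{bigelow}
In the plane with six marked points there are arcs $\alpha,\beta$ with four distinct
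endpoints whose Burau pairing vanishes, and such that
$[\sigma_\alpha,\sigma_\beta]\neq1$ in $B_6$.
\end{thm}

\begin{prop}\label{whitney}
If the Burau pairing of $\alpha$ and $\beta$ vanishes, then the images of
$\sigma_\alpha$ and $\sigma_\beta$ commute in $\pi_1(\cG)$.
\end{prop}

\begin{proof}
By Lemmas \ref{move} and \ref{support}, it is enough to isotope $T_\alpha$ off
$T_\beta$ through thimbles. By suspension, it is enough to do this for $n=3$.

Put $u=y_1+iy_2$ and $v=y_1-iy_2$, so that $F=p(x)+uv$. We first compute the
fundamental group of $N=\{F\neq0\}$. The functions $(x,u,F)$ identify
$N\cap\{u\neq0\}$ with $\CC\times\CC^*\times\CC^*$. The loop in the second factor is a
meridian of $\{u=0\}$, so it dies in $N$. Hence $\pi_1(N)=\ZZ$, and the isomorphism is
given by the winding number of $F$.

The automorphism $R:(x,u,v)\mapsto(x,2u,v/2)$ is isotopic to the identity through maps
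that preserve $F$. So $R(T_\alpha)$ is isotopic to $T_\alpha$ through thimbles. Over a
crossing $x$ of the arcs, put $\varsigma=\sqrt{-p(x)}$. The slices of $T_\beta$ and
$R(T_\alpha)$ over $x$ are the discs
\[
\{\varsigma\,(\xi,\bar\xi)\}\quad\text{and}\quad\{\varsigma\,(2\xi,\bar\xi/2)\},
\qquad \xi\in\CC,\ |\xi|\leq1 .
\]
They meet only at the origin, and they do so transversally. Orient them by $\xi$. These
orientations do not depend on the sign of $\varsigma$. The sign of their intersection
does not depend on $\varsigma\in\CC^*$, by connectedness.

So the three-balls $R(T_\alpha)$ and $T_\beta$ meet transversally, at the interior
points $(x,0,0)$ only. The sign at such a point is $\operatorname{sgn}(x)$ times a
constant. The loop that compares two intersection points can be taken in
$(\alpha\cup\beta)\times\{0\}$, where $F=p$. Therefore the intersection number of the
two balls in $\ZZ[\pi_1(N)]=\ZZ[t^{\pm1}]$ is the Burau pairing up to a unit, and it
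vanishes.

The intersection points thus fall into pairs with opposite signs and equal group
elements. Since $N$ has real dimension six and the balls have codimension three, the
Whitney trick \cite[Chap.~5]{Wa} removes each pair by an isotopy with compact support
in $N$. Such an isotopy takes thimbles to thimbles.
\end{proof}

\subsection{Lagrangian circle bundles}

The spheres $V_\alpha$ lie in the divisor, while Proposition \ref{essential} needs
Lagrangians in its complement. We use circle bundles over them, as in \cite{Bir}.

For $b\in\Gamma$ write $Ap_b+A'p_b'=1$, with polynomials $A,A'$ of minimal degree.
They depend smoothly on $b$. The vector field
\[
(1-AF_b)^{-1}\Big(A'\partial_x-\tfrac12A\textstyle\sum y_i\partial_{y_i}\Big)
\]
is holomorphic near $Z_b$, and it sends $F_b$ to $1$. Its flow gives a holomorphic
retraction $\varpi_b$ onto $Z_b$. The map $(\varpi_b,F_b)$ identifies a neighbourhood
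of $Z_b$ with a neighbourhood of $Z_b\times\{0\}$ in $Z_b\times\CC$.

We only use arcs in a fixed open disc that contains the roots of all $p_b$,
$b\in\Gamma$. Choose $c$ so that $|z|^2<c$ on all the corresponding spheres $V_\alpha$.
For small $\delta>0$ put
\[
\psi_b=|\varpi_b|^2+\big(\log|F_b/\delta|\big)^2,\qquad
\rho_b=|z|^2+|F_b|^2/\delta-c-1 .
\]
Under the above identification, $\psi_b$ is the restriction of an spsh exhaustion of
$Z_b\times\CC^*$. This exhaustion has the same critical values for every $\delta$, and
we take $c$ to be a regular value at $b^\circ$.

On its sublevel set $\{\psi_b\leq c\}$ we have $|F_b|\leq\delta e^{\sqrt c}$. So for
small $\delta$ this whole sublevel set lies in our neighbourhood, and $\rho_b<0$ on it.
For small $\delta$ the set $\{\rho_b<0\}$ also lies in the domain of $\varpi_b$. Thus we
have a system of potentials.

An arc $\alpha$ defines the closed exact Lagrangian
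\[
K_\alpha=\{\varpi_b\in V_\alpha,\ |F_b|=\delta\}\ \cong\ V_\alpha\times S^1 .
\]
Theorem \ref{ks} and the K\"unneth formula give
\begin{equation}\label{four}
\dim HF_P(K_\alpha,K_\beta)=4I(\alpha,\beta).
\end{equation}

\begin{prop}\label{braid}
In a realisation of sufficiently large size, if $j(w)$ is fillable, then $w$ is
central in $B_6$.
\end{prop}

\begin{proof}
Drag an arc $\alpha$ along the loop $w$. By Proposition \ref{essential} and
\eqref{four}, we have $I(w\alpha,\beta)=I(\alpha,\beta)$ for all arcs $\alpha,\beta$.

Given $\alpha$, join the other four roots by four arcs that form a quadrilateral
enclosing $\alpha$. Then $w\alpha$ has intersection number zero with each side, so it
can be isotoped off the quadrilateral. It then lies in a disc that contains only the
two endpoints of $\alpha$. Hence it is isotopic to $\alpha$. So $w$ commutes with every
half twist.
\end{proof}

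\subsection{Proof of Theorem \ref{A}}

We first find the model inside the cubic sections of $X$.

\begin{lemma}\label{cubic}
Let $\dim X=n\geq3$. Some cubic section of $X$ has exactly one singular point. This
point is of type $A_5$, and it is versally unfolded by cubic forms.
\end{lemma}

\begin{proof}
Fix $o\in X$ and a line $\ell$ tangent to $X$ at $o$. Let $W$ be the space of linear
forms vanishing on $\ell$. At each point of $X\cap\ell$, the differentials of the
elements of $W$ span a subspace of dimension at least $n-1\geq2$ of the cotangent space
of $X$. Since $\dim(X\cap\ell)\leq1$, a general element of $W$ has nonzero differential
on $X$ at every point of $X\cap\ell$.

Choose homogeneous coordinates $x_0,\dots,x_N$ with the following properties.
\begin{itemize}
\item The point $o$ is $[1:0:\dots:0]$, and $W=\langle x_2,\dots,x_N\rangle$.
\item The form $x_3$ is a general element of $W$.
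\item The forms $x_{n+1},\dots,x_N$ vanish on the embedded tangent space of $X$ at $o$.
\end{itemize}
Then $z_i=x_i/x_0$, $1\leq i\leq n$, are local coordinates on $X$ at $o$. For a general
cubic form $G'$ put
\[
G=x_3(x_0x_2-x_1^2)+x_0(x_4^2+\dots+x_n^2)+G'(x_2,\dots,x_N).
\]
By Bertini's theorem, the divisor of $G$ on $X$ is smooth outside $\ell$. At a point of
$X\cap\ell$ other than $o$ we have $dG=-x_1^2\,dx_3\neq0$. So $o$ is its only singular
point.

Give $z_1,z_2,z_3$ the weights $1,2,4$, and give $z_4,\dots,z_n$ the weight $3$. The
functions $x_i/x_0$ with $i>n$ vanish to second order at $o$. So the lowest weight part
of $G/x_0^3$ has weight six, and it is
\[
z_3(z_2-z_1^2)+z_4^2+\dots+z_n^2+\gamma(z_2,z_1^2),
\]
where $\gamma$ is a binary cubic form. For general $G'$ we have $\gamma(1,1)\neq0$.
Using $z_2-z_1^2$ as a coordinate, we see that this is a quasihomogeneous singularity
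of type $A_5$. Its Jacobian algebra is $\CC[z_1]/(z_1^5)$, and $z_2=z_1^2$ in this
algebra.

Terms of higher weight change neither the type of the singularity nor a monomial basis
of its Jacobian algebra \cite[Sect.~12]{AGV}. Hence $1,z_1,z_2,z_1z_2,z_2^2$ give a
versal unfolding. All of them come from cubic forms.
\end{proof}

By versality, for small $b$ there are cubic forms $f_b$, with $f_0=G$, and local charts
$\kappa_b$ near $o$, such that $(f_b/x_0^3)\circ\kappa_b=F_b$. The family $F_b$ is
quasihomogeneous. So a weighted homothety brings any given $\cB$ and $Q$ as close to the
origin as we like.

Choose general forms $g$ and $h$ of degrees $k-3\geq1$ and $k$. Embed the affine variety
$X\setminus\{g=0\}$ in an affine space, and let $\rho$ be the squared distance from $o$
minus a small constant. This gives realisations of any size in $|\ko_X(k)|$.

Let $w=[\sigma_\alpha,\sigma_\beta]$ be the commutator of Theorem \ref{bigelow}, and let
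$\mathcal R$ be its normal closure in $B_6$. Fix a realisation that is large enough for
Proposition \ref{braid}, and for Proposition \ref{trivial} applied to $w$. By
Proposition \ref{whitney}, $\mu_k\circ j$ kills $\mathcal R$.

The elements of $\mathcal R$ have exponent sum zero, so $\mathcal R$ meets the centre of
$B_6$ trivially. By Proposition \ref{braid}, no nontrivial element of $\mathcal R$ has
fillable image. So $\mathcal R$ injects into $\pi_1(U_k(X))$, and into the fundamental
group of the space of symplectic submanifolds.

Finally, $w$ is a pure braid and is not central. Let $\Pi$ be the free group of rank
five obtained as the kernel of forgetting one strand of a pure braid. By the
faithfulness of Artin's action, the centraliser of $\Pi$ in the pure braid group is the
centre. So $[w,\Pi]$ is nontrivial, and it lies in $\mathcal R\cap\Pi$. Thus
$\mathcal R\cap\Pi$ is a nontrivial normal subgroup of $\Pi$, and hence a nonabelian
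free group. \qed

\appendix
\section{The construction of the metrics}

We supply here the metrics used in Proposition \ref{essential}. The gluing arguments
are of a standard kind in Stein geometry.

Let $P$ be a compact subset of a complex manifold $N$, and let $\psi$ be a function
defined near $P$. We say that $\psi$ \emph{extends over} an open set $O\supset P$ if,
for every compact set $C$ with $P\subset C\subset O$, some spsh function near $C$ agrees
with $\psi$ near $P$.

\begin{lemma}\label{extend}
Let $\rho$ be spsh on $N$, with $P\subset\{\rho<0\}$. If $\psi$ extends over
$\{\rho<0\}$, then it extends over $N$.
\end{lemma}

\begin{proof}
Let $C\supset P$ be compact, and choose $\max_P\rho<r_1<r_2<r_3<0$. Let $\psi'$ be an
spsh extension of $\psi$ to a neighbourhood of $C\cap\{\rho\leq r_3\}$. Choose a smooth
function $\chi_1$ that is $1$ on $(-\infty,r_2]$ and $0$ near $[r_3,\infty)$. Choose a
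smooth function $\chi_2$ that is $0$ on $(-\infty,r_1]$ and has positive first and
second derivatives on $(r_1,\infty)$.

The function $\chi_2(\rho)$ is plurisubharmonic, and strictly so where $\rho>r_1$. Hence
$\chi_1(\rho)\psi'+\Lambda\chi_2(\rho)$ is spsh near $C$ for a large constant $\Lambda$.
It agrees with $\psi$ near $P$.
\end{proof}

\begin{lemma}\label{metric}
In the situation of Proposition \ref{essential}, there are $\eta>0$ and positively
curved metrics $\|\cdot\|_b$ on $\ko_X(k)$, smooth in $b\in\Gamma$, such that
$-\log\|f_bg\|_b=\eta\psi_b$ near $P_b$.
\end{lemma}

\begin{proof}
Put $M_b=X\setminus\{f_bg=0\}$. By Lemma \ref{extend} applied to $\rho_b$, the function
$\psi_b$ extends over $N_b$. By conditions (i) and (iii) of Definition \ref{real}, it
then extends over $\{\rho<0\}\cap M_b$. By Lemma \ref{extend} applied to $\rho$, it
extends over $M_b$.

Fix a positively curved metric $\|\cdot\|$. Then $\Psi=-\log\|f_bg\|$ is an spsh
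exhaustion of $M_b$. Rescale the metric so that $\Psi<-2$ on $P_b$. Let $\psi'$ be an
spsh extension of $\psi_b$ to a neighbourhood of $\{\Psi\leq3\}$. Choose $\eta>0$ such
that $|\eta\psi'|<1$ on $\{\Psi\leq3\}$.

Take a regularised maximum that equals the ordinary maximum when its two arguments
differ by at least $1$. Let $\Psi'$ be the regularised maximum of $\eta\psi'$ and $\Psi$
on $\{\Psi\leq3\}$, and put $\Psi'=\Psi$ elsewhere. Then $\Psi'$ is spsh. It equals
$\eta\psi_b$ near $P_b$, and it equals $\Psi$ where $\Psi\geq2$. So $\Psi-\Psi'$ extends
smoothly to $X$, and $\|\cdot\|_b=e^{\Psi-\Psi'}\|\cdot\|$ is the required metric.

Since $\Gamma$ is compact, all constants in this proof and in Lemma \ref{extend} can be
chosen independently of $b$. The formulas then depend smoothly on $b$.
\end{proof}

\begin{thebibliography}{AGV}

\bibitem[AS]{AS} M. Abouzaid, P. Seidel, \emph{An open string analogue of Viterbo
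functoriality}, Geom. Topol. 14 (2010), 627--718.

\bibitem[AGV]{AGV} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, \emph{Singularities
of differentiable maps, Vol. I}, Birkh\"auser, 1985.

\bibitem[Au]{Au} D. Auroux, \emph{Asymptotically holomorphic families of symplectic
submanifolds}, Geom. Funct. Anal. 7 (1997), 971--995.

\bibitem[BS]{BS} I. Banerjee, N. Salter, \emph{Monodromy and vanishing cycles for
sufficiently ample linear systems on simply connected surfaces}, arXiv:2512.04018.

\bibitem[Bi]{Bi} S. Bigelow, \emph{The Burau representation is not faithful for $n=5$},
Geom. Topol. 3 (1999), 397--404.

\bibitem[Bir]{Bir} P. Biran, \emph{Lagrangian non-intersections}, Geom. Funct. Anal. 16
(2006), 279--326.

\bibitem[BL]{BL} M. Bolognesi, M. L\"onne, \emph{Mapping class groups of trigonal loci},
arXiv:1403.7399.

\bibitem[CT]{CT} J. Carlson, D. Toledo, \emph{Discriminant complements and kernels of
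monodromy representations}, Duke Math. J. 97 (1999), 621--648.

\bibitem[DL]{DL} I. Dolgachev, A. Libgober, \emph{On the fundamental group of the
complement to a discriminant variety}, Lecture Notes in Math. 862, Springer, 1981, 1--25.

\bibitem[KS]{KS} M. Khovanov, P. Seidel, \emph{Quivers, Floer cohomology, and braid group
actions}, J. Amer. Math. Soc. 15 (2002), 203--271.

\bibitem[Sa]{Sa} N. Salter, \emph{On the topology of some linear systems of hyperelliptic
curves in Hirzebruch surfaces}, arXiv:2611.14386.

\bibitem[Se]{Se} P. Seidel, \emph{Lagrangian two-spheres can be symplectically knotted},
J. Differential Geom. 52 (1999), 145--171.

\bibitem[Sh]{Sh} I. Shimada, \emph{Generalized Zariski--van Kampen theorem and its
application to Grassmannian dual varieties}, Internat. J. Math. 21 (2010), 591--637.

\bibitem[Wa]{Wa} C. T. C. Wall, \emph{Surgery on compact manifolds}, second edition,
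Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
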